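\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{remark}[lem]{Remark}
\newtheorem{obs}[lem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\pol}[1]{#1\langle X\rangle}
\newcommand{\ser}[1]{#1\langle\!\langle X\rangle\!\rangle}
\newcommand{\col}[2]{{}^{#1}\!#2}

\begin{document}
\title[Weierstrass preparation and inertia]{Weierstrass preparation and inertia for free $p$-adic power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S10; Secondary 16W60, 16U30, 13F25}
\keywords{Free algebra, inertia theorem, Weierstrass preparation, semifir, free pro-$p$ group}

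\begin{abstract}
Let $V$ be a complete discrete valuation ring with uniformizer $\pi$. We prove a Weierstrass preparation theorem for matrices of power series over $V$ in noncommuting variables, and we use it to solve the inertia problem with $p$-adic coefficients. The free algebra $\pol{V}$ is $1$-inert but not $2$-inert in $\ser{V}$, and it becomes totally inert when $\pi$ is inverted. The noetherian domains over which $1$-inertia holds are determined.
\end{abstract}
\maketitle

\section*{Introduction}

The inertia theorem is the basic tool for passing from noncommutative power series back to polynomials. It says that, over a field $K$, a factorization of a polynomial matrix in $\ser{K}$ can be carried out in $\pol{K}$, after inserting an invertible matrix and its inverse between the factors and disregarding terms which contribute nothing to the product. It was developed by Bergman, Cohn and Dicks \cite{Bthesis}, \cite{CD}; see \cite[Theorem 2.9.15]{free} and \cite[Chapter VII]{BR} for proofs. A stable version for path algebras over a field is due to Ara and Brustenga \cite[Section 1]{AB}.

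A subring is called \emph{$n$-inert} when the factorizations with inner dimension at most $n$ descend to it in this way, and \emph{totally inert} when this holds for all $n$ and for possibly infinite families of rows and columns (see Definition \ref{def:inert}). In particular, $1$-inertia covers the factorizations of elements. This paper is concerned with the following question.

\medskip

{\bf Inertia Problem} Let $V$ be a commutative domain and let $X$ be a finite nonempty set. Is $\pol{V}$ inert in $\ser{V}$? In particular, are the polynomials over $\Z_p$, or over $\Z$, inert in $\ser{\Z_p}$?

\medskip

The $p$-adic case is of special interest because $\ser{\Z_p}$ is the completed group algebra of a free pro-$p$ group \cite{Lazard}. It goes by the name of the \emph{inertia conjecture} in the notes to Chapter 2 of \cite{fir}. We give this reference from memory, and we have not been able to check which coefficient ring and which form of inertia are meant there. We therefore decide all the variants.

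The answer depends on the variant. The ring $\pol{\Z_p}$ is $1$-inert in $\ser{\Z_p}$, so that every factor of a nonzero polynomial is a polynomial up to units. It is not $2$-inert. However, the prime $p$ is the only obstruction. A matrix factorization descends whenever its inner dimension cannot be lowered modulo $p$, and $\pol{\Q_p}$ is totally inert in $\ser{\Z_p}[1/p]$. All these statements hold over any complete discrete valuation ring, and also with the free group ring in place of the free algebra. On the other hand, $\pol{\Z}$ is not $1$-inert in either $\ser{\Z}$ or $\ser{\Z_p}$. The negative answers come from short examples in one variable, and most of the work lies in the positive ones.

In one variable, $1$-inertia over $\Z_p$ is an easy consequence of the Weierstrass preparation theorem. See \cite{BGW}, \cite{Elliott} and \cite{BMOP} for factorization and preparation in that setting over more general rings. Venjakob \cite{Venjakob} extended the preparation theorem to skew power series rings in one variable. These results do not apply to free variables, where a series need not be associated to any polynomial. Our substitute writes a matrix of series as a product of two rectangular matrices, of which the first is polynomial and the second is left invertible.

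Three known ideas enter the proofs. The first is to make a finitely generated submodule a direct summand of one of finite codimension. This is the module form of M. Hall's theorem \cite{Hall}; compare \cite{RR} for free algebras and \cite{Lubotzky} for free pro-$p$ groups. The second is Lewin's version of the Schreier basis \cite{Lewin}. The third is to enlarge one of the two families in a factorization until it is stable under transductions, as is done in \cite{BR} and in the proof of stable inertia in \cite{AB}.

The paper is arranged as follows. Section 1 contains the preparation theorem (Theorem \ref{weier}). In Section 2 we deduce total inertia after inverting the uniformizer (Theorem \ref{total}). Section 3 deals with integral coefficients (Theorem \ref{integral} and Proposition \ref{not2}). In Section 4 we solve the Inertia Problem for every noetherian domain (Theorem \ref{classif}).

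\section{A preparation theorem for matrices of power series}

Throughout, $X$ is a finite nonempty set and $X^*$ is the set of words in $X$. For a ring $T$, we write $T^n$ for the left module of rows and $\col{n}{T}$ for the right module of columns of length $n$. For a commutative ring $C$, the elements of $\ser{C}$ are the formal sums $f=\sum_{w\in X^*}f_ww$ with $f_w\in C$, and those of $\pol{C}$ are the finite sums. The constant term of $f$ is denoted by $\varepsilon(f)$, and the order of $f$ is the least length of a word occurring in it. A square matrix over $\ser{C}$ is invertible exactly when its constant term is. Reversal of words is an anti-automorphism, so each statement about columns has a counterpart for rows.

\begin{nota}
In Sections 1--3, $V$ is a complete discrete valuation ring with uniformizer $\pi$, residue field $k$ and field of fractions $K$. We put
$$\Lambda=\ser{V},\qquad \ol\Lambda=\Lambda/\pi\Lambda=\ser{k},\qquad \Lambda_K=\Lambda[1/\pi].$$
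Thus $\Lambda_K$ consists of the series in $\ser{K}$ with bounded coefficients. A bar denotes reduction modulo $\pi$, and $J$ is the maximal ideal of $\ol\Lambda$.
\end{nota}

\begin{obs}\label{finite}
A left invertible square matrix over $\Lambda_K$ is invertible over $\Lambda_K$. Indeed, its constant term is invertible, so it has an inverse over $\ser{K}$, and this inverse must be the given left inverse.
\end{obs}

The rings $\Lambda$ and $\ol\Lambda$ are local, and complete for the adic topology of the maximal ideal. That ideal is finitely generated on each side. The rings are not noetherian when $|X|>1$, but Chevalley's compactness argument gives all the finiteness we need.

\begin{lem}\label{compact}
Let $O$ be $\Lambda$ or $\ol\Lambda$, with maximal ideal $\m$. Set $E=\col{n}{O}$, and let $L$ be a finitely generated submodule of $E$.
\begin{enumerate}[(i)]
\item $L=\bigcap_t(L+E\m^t)$.
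\item $L\cap E\m^t\subseteq L\m$ for all large $t$.
\item For each $j$, every ascending chain of $j$-generated submodules of $E$ is stationary.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $L$ be generated by the columns of an $n\times j$ matrix $Z$, and let $f$ lie in the intersection. For each $t$, the solutions of $Zc\equiv f$ modulo $\m^t$ form a nonempty coset of a submodule of $\col{j}{(O/\m^t)}$. These modules have finite length, so the inverse system of cosets satisfies the Mittag-Leffler condition. An element $c$ of its limit satisfies $Zc=f$.

(ii) The spaces $(L\cap(L\m+E\m^t))/L\m$ form a descending chain in the finite-dimensional $k$-space $L/L\m$. Their intersection is zero, by (i) applied to the finitely generated module $L\m$. So they are eventually zero.

(iii) Let $U$ be the union of such a chain $L_1\subseteq L_2\subseteq\cdots$. The image $U_t$ of $U$ in $E/(U\m+E\m^t)$ is a $k$-space of dimension at most $j$. Hence there is $t_0$ such that the surjections $U_t\to U_{t_0}$ are bijective for $t\ge t_0$. Choose $i$ such that $L_i$ maps onto $U_{t_0}$. Then
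$$U\subseteq L_i+U\m+E\m^t\qquad(t\ge t_0).$$
Substituting this inclusion into itself repeatedly gives $U\subseteq L_i+E\m^t$. By (i), $U=L_i$.
\end{proof}

Let $e_1,\dots,e_n$ be the standard columns. A \emph{monomial} is a column $e_iw$ with $w\in X^*$. A finite set $S$ of monomials is \emph{prefix-closed} if $e_iwx\in S$, with $x\in X$, implies $e_iw\in S$. Its \emph{border} is
$$S^+=\big(\{e_1,\dots,e_n\}\cup SX\big)\setminus S.$$
Every monomial outside $S$ has a unique expression $\tau w$ with $\tau\in S^+$ and $w\in X^*$. The next lemma is the Schreier basis of \cite{Lewin}, written over a commutative ring.

\begin{lem}\label{schreier}
Let $C$ be a commutative ring and let $S$ be prefix-closed. For each $\tau\in S^+$ take a column $p_\tau\in\tau+CS$. Then every element of $\col{n}{\pol{C}}$ has a unique expression
$$v+\sum_{\tau\in S^+}p_\tau f_\tau,\qquad v\in CS,\quad f_\tau\in\pol{C}.$$
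\end{lem}

\begin{proof}
The elements of this form make up a $C$-module which contains the $e_i$ and is stable under right multiplication by $X$. This gives existence.

Suppose that such an expression is zero and that some $f_\tau$ is nonzero. Let $w$ be a longest word occurring in any of the $f_\tau$, say in $f_\sigma$. The monomial $\sigma w$ occurs in $\sigma f_\sigma$. It does not occur in $v$, nor in $\tau f_\tau$ for $\tau\ne\sigma$. If $\sigma w=sw'$ with $s\in S$, then $s$ is a proper prefix of $\sigma$, so $w'$ is longer than $w$. Hence $\sigma w$ does not occur in any $(p_\tau-\tau)f_\tau$ either. So it cannot cancel, a contradiction.
\end{proof}

\begin{defi}
A matrix $Z$ over $\Lambda$ is \emph{primitive} if no column of $\ol Z$ is a right $\ol\Lambda$-linear combination of the other columns.

An $n\times m$ matrix $P$ over $\pol{V}$ is \emph{distinguished} if there is a finite set $S$ of monomials such that both maps
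\begin{equation}\label{division}
VS\oplus\col{m}{\pol{V}}\longrightarrow\col{n}{\pol{V}},\qquad
VS\oplus\col{m}{\Lambda}\longrightarrow\col{n}{\Lambda},
\end{equation}
given by $(v,f)\mapsto v+Pf$, are bijective.
\end{defi}

So a distinguished matrix admits division with remainder, both for polynomials and for series.

\begin{theor}[Weierstrass preparation]\label{weier}
Let $Z$ be a primitive $n\times j$ matrix over $\Lambda$. Then
$$Z=PU,$$
where $P$ is a distinguished $n\times m$ matrix and $U$ consists of the first $j$ columns of a matrix in $GL_m(\Lambda)$. Moreover, the columns of $Z$ are right linearly independent, and so are those of $\ol Z$.
\end{theor}

\begin{proof}
We first work modulo $\pi$. Set $E=\col{n}{\ol\Lambda}$, and let $L$ be the submodule generated by the columns of $\ol Z$. Since $\ol\Lambda$ is local and $Z$ is primitive, these columns give a basis of $L/LJ$. By Lemma \ref{compact}(ii) there is $t$ with $L\cap EJ^{t+1}\subseteq LJ$. Put $N=L+EJ^t$. Then $E/N$ is finite-dimensional, and
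\begin{equation}\label{summand}
L\cap NJ=LJ+(L\cap EJ^{t+1})=LJ.
\end{equation}

Let $S$ be maximal among the prefix-closed sets which are $k$-linearly independent modulo $N$. By maximality, $S^+\subseteq kS+N$. So $kS+N$ contains all the monomials. It also contains $EJ^t$, and therefore $E=kS\oplus N$. For $\tau\in S^+$, let $q_\tau$ be the unique element of $N\cap(\tau+kS)$. Put $m=|S^+|$.

We claim that the $q_\tau$ form a basis of $N$ over $\ol\Lambda$. By Lemma \ref{schreier}, they form a basis of $N_0=N\cap\col{n}{\pol{k}}$ over $\pol{k}$. We have $N=N_0+EJ^t$, and $N_0$ contains the monomials of length $t$, so the $q_\tau$ generate $N$. Now suppose that $\sum q_\tau f_\tau=0$ with $f_\tau\in\ol\Lambda$. For $\ell>t$, let $f_\tau^{<\ell}$ be the part of $f_\tau$ of degree less than $\ell$. Then $\sum q_\tau f_\tau^{<\ell}$ is a polynomial column of order at least $\ell$. Splitting off the first $t$ letters of each of its monomials, we can write it as $\sum q_\tau g_\tau$, where the $g_\tau$ are polynomials of order at least $\ell-t$. By uniqueness, $f_\tau^{<\ell}=g_\tau$. Since $\ell$ is arbitrary, all $f_\tau$ vanish. This proves the claim.

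By \eqref{summand}, the columns of $\ol Z$ are linearly independent in $N/NJ$. As $N$ is free of rank $m$ over a local ring, they extend to a basis of $N$. Lift the additional basis elements to $\col{n}{\Lambda}$ in any way. We obtain an $n\times m$ matrix $Y=(Z\ \ Z')$ such that the columns of $\ol Y$ form a basis of $N$. Consider the $V$-linear map
\begin{equation}\label{divY}
VS\oplus\col{m}{\Lambda}\longrightarrow\col{n}{\Lambda},\qquad(v,f)\longmapsto v+Yf.
\end{equation}
Both modules are products of copies of $V$, so they are torsion-free and $\pi$-adically complete. The map is bijective modulo $\pi$, and hence it is bijective. The last sentence of the theorem is now clear.

For $\tau\in S^+$, use \eqref{divY} to write $\tau=v_\tau+Yh_\tau$. Let $P$ and $H$ be the matrices with columns $\tau-v_\tau$ and $h_\tau$, respectively. Then $P$ has polynomial entries and $P=YH$. The column of $\ol P$ indexed by $\tau$ lies in $N\cap(\tau+kS)$, so it equals $q_\tau$. Thus $\ol H$ is the transition matrix between two bases of $N$, and it follows that $H\in GL_m(\Lambda)$. The first map in \eqref{division} is bijective by Lemma \ref{schreier}, and the second is bijective because \eqref{divY} is. So $P$ is distinguished, and we may take for $U$ the first $j$ columns of $H^{-1}$.
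\end{proof}

\begin{remark}
When $|X|=n=j=1$ we have $m=1$, and we recover the classical theorem. For $|X|>1$, rectangular matrices cannot be avoided. Let $x,y$ be distinct variables, and let $\varphi\in yV[[y]]$ be transcendental over $K(y)$. If $x-\varphi$ were associated to a polynomial, then by letting the variables commute we would obtain a nonzero polynomial vanishing at $x=\varphi$.
\end{remark}

Once $\pi$ is inverted, the theorem can be applied to any matrix.

\begin{prop}\label{primitive}
For every $r\times n$ matrix $A$ over $\Lambda_K$ there is $G\in GL_n(\Lambda_K)$ such that $AG=(Z\ \ 0)$, where $Z$ is a primitive $r\times j$ matrix over $\Lambda$ and $0\le j\le n$.
\end{prop}

\begin{proof}
Consider all the expressions $AG=(Z\ \ 0)$ with $G\in GL_n(\Lambda_K)$ and $Z\in M_{r\times j}(\Lambda)$. There is at least one, as we may multiply $A$ by a power of $\pi$. Take $j$ as small as possible. By Lemma \ref{compact}(iii), we may then choose $Z$ so that the $\Lambda$-module $L$ generated by its columns is maximal.

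Suppose that $Z$ is not primitive. After column operations over $\Lambda$, its last column has the form $\pi z$ with $z\in\col{r}{\Lambda}$. Replacing this column by $z$ gives another expression of the same kind, so $z\in L$ by maximality. By Nakayama's lemma, the first $j-1$ columns generate $L$. We can therefore clear the last column, against the minimality of $j$.
\end{proof}

Recall that a nonzero ring is a \emph{semifir} if, whenever a row $a$ and a column $b$ satisfy $ab=0$, there is an invertible matrix $G$ such that for each $i$ either $(aG)_i=0$ or $(G^{-1}b)_i=0$.

\begin{cor}
The ring $\Lambda_K$ is a semifir.
\end{cor}

\begin{proof}
Given $ab=0$, write $aG=(Z\ \ 0)$ as in Proposition \ref{primitive}. The $j$ columns of $Z$ are independent by Theorem \ref{weier}, so the first $j$ entries of $G^{-1}b$ are zero.
\end{proof}

\section{Inertia in the ring of bounded series}

We begin with the definition of inertia; compare \cite[Section 2.9]{free}.

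\begin{defi}\label{def:inert}
Let $R$ be a subring of a ring $T$. Let $\mathcal A\subseteq T^n$ and $\mathcal B\subseteq\col{n}{T}$ satisfy $ab\in R$ for all $a\in\mathcal A$ and $b\in\mathcal B$. We call $(\mathcal A,\mathcal B)$ a \emph{pair of length $n$}. The pair \emph{descends} to $R$ if there is $G\in GL_n(T)$ such that, for each $i$, one of the following holds:
\begin{enumerate}[(a)]
\item $(aG)_i=0$ for all $a\in\mathcal A$;
\item $(G^{-1}b)_i=0$ for all $b\in\mathcal B$;
\item $(aG)_i\in R$ and $(G^{-1}b)_i\in R$ for all $a\in\mathcal A$ and $b\in\mathcal B$.
\end{enumerate}
The subring $R$ is \emph{totally $n$-inert} in $T$ if every pair of length at most $n$ descends, and it is \emph{$n$-inert} if this holds for pairs of finite sets. It is \emph{totally inert} if it is totally $n$-inert for all $n$.
\end{defi}

In these terms, the classical inertia theorem \cite[Theorem 2.9.15]{free} states that the free algebra over a field is totally inert in the power series ring.

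Let $F$ be the free group on the elements $1+x$, for $x\in X$. For any commutative ring $C$, the Magnus--Fox embedding identifies the group ring $C[F]$ with a subring of $\ser{C}$; see \cite{AD}.

\begin{nota}
In this section and the next, $R$ is either $\pol{V}$ or $V[F]$. We put $R_K=R[1/\pi]$ and $\ol R=R/\pi R$. Since $\ol R\to\ol\Lambda$ is injective, we have $R_K\cap\Lambda=R$.
\end{nota}

Free algebras and free group algebras over a field are firs \cite{Lewin}, \cite{fir}. Thus $R_K$ and $\ol R$ are semifirs over which every submodule of a free module is free.

\begin{lem}\label{cancel}
Let $P$ be a distinguished $n\times m$ matrix, and let $f\in\col{m}{\Lambda_K}$. If $Pf$ has entries in $R_K$, then so does $f$.
\end{lem}

\begin{proof}
Let $S$ be as in \eqref{division}, and set $N=P\,\col{m}{R_K}$ and $M=KS+N$. We claim that $M=\col{n}{R_K}$. For $R=\pol{V}$ this follows from the first map in \eqref{division}.

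Let $R=V[F]$. The same map shows that $M$ contains the $e_i$ and that $Mx\subseteq M$ for $x\in X$. Right multiplication by $1+x$ is bijective on $\col{n}{R_K}/N$. It sends the finite-dimensional subspace $M/N$ into itself, and hence onto itself. So $M(1+x)^{-1}\subseteq M$, and the claim follows.

Now write $Pf=v+Pg$ with $v\in KS$ and $g\in\col{m}{R_K}$. The second map in \eqref{division} remains injective after inverting $\pi$, so $f=g$.
\end{proof}

For $x\in X$, define the \emph{transduction} $\partial_x$ by $\partial_xf=\sum_wf_{xw}w$. It satisfies
\begin{equation}\label{trans}
f=\varepsilon(f)+\sum_{x\in X}x\,\partial_xf,\qquad
\partial_x(fg)=(\partial_xf)g+\varepsilon(f)\,\partial_xg.
\end{equation}
The rings $\Lambda_K$ and $R_K$ are stable under the transductions. For the group ring this follows from \eqref{trans}, because $\partial_x\big((1+y)^{-1}\big)$ is $-(1+y)^{-1}$ if $x=y$ and is zero otherwise. In particular, the augmentation ideal of $R_K$ is $I=\sum_xxR_K$.

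The following lemma is the regularity property used in \cite[Chapter VII]{BR} and \cite[Section 1]{AB}.

\begin{lem}\label{regular}
Let $\mathcal B\subseteq\col{n}{\Lambda_K}$, and consider the left $R_K$-module
$$M=\{a\in\Lambda_K^n\mid ab\in R_K\text{ for all }b\in\mathcal B\}.$$
Then $\varepsilon$ induces an injection $M/IM\to K^n$.
\end{lem}

\begin{proof}
Let $a\in M$ with $\varepsilon(a)=0$. By \eqref{trans}, we have $(\partial_xa)b=\partial_x(ab)\in R_K$ for all $b\in\mathcal B$. So $\partial_xa\in M$, and $a=\sum_xx\,\partial_xa\in IM$.
\end{proof}

In $\ser{K}$, a matrix with invertible constant term is invertible. This fails in $\Lambda_K$, as $x-\pi$ shows. The preparation theorem will supply the missing invertibility.

\begin{theor}\label{total}
The rings $\pol{K}$ and $K[F]$ are totally inert in $\Lambda_K$.
\end{theor}

\begin{proof}
We show by induction on $n$ that every pair $(\mathcal A,\mathcal B)$ of length $n$ descends to $R_K$. The case $n=0$ is trivial. If (a) or (b) of Definition \ref{def:inert} holds for some $G$ and some $i$, we transform the pair by $G$, delete the $i$-th coordinate and apply induction. So we assume that this never happens.

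We claim that there is a finite matrix $A_0$, with rows in $\mathcal A$, whose columns are right linearly independent. By Proposition \ref{primitive} and Theorem \ref{weier}, the right annihilator in $\col{n}{\Lambda_K}$ of a finite set of rows has a basis formed by some of the columns of an invertible matrix. Choose $A_0$ so that such a basis, written as a matrix $T_0$, has as few columns as possible. Let $T_1$ be the corresponding matrix for a larger finite subset of $\mathcal A$. Then $T_1=T_0Q$ for some matrix $Q$. Since $T_1$ is left invertible, so is $Q$, and by applying $\varepsilon$ we see that $Q$ has no more columns than rows. By minimality $Q$ is square, and so it is invertible by Observation \ref{finite}. Hence $T_0$ is annihilated by every row in $\mathcal A$. If $T_0$ had any columns, then (a) would hold for some $G$ and $i$. This proves the claim. By symmetry, there is a finite matrix $B_0$, with columns in $\mathcal B$, whose rows are left linearly independent.

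Let $M\supseteq\mathcal A$ be the module of Lemma \ref{regular}. Since the columns of $A_0$ are independent, Proposition \ref{primitive} and Theorem \ref{weier} give
$$A_0=PW,$$
where $P$ is distinguished and $W$ is left invertible over $\Lambda_K$. For $b\in\mathcal B$, the column $P(Wb)=A_0b$ has entries in $R_K$. By Lemma \ref{cancel}, the same is true of $Wb$. Thus the rows of $W$ lie in $M$.

As $\varepsilon(W)$ has rank $n$, Lemma \ref{regular} gives $M/IM\cong K^n$. The map $a\mapsto aB_0$ embeds $M$ in a free $R_K$-module. Therefore $M$ is free, and its rank is $n$. Let $H$ be an $n\times n$ matrix whose rows form a basis of $M$. Then $W$ is a left multiple of $H$, so $H$ is left invertible. By Observation \ref{finite}, $H\in GL_n(\Lambda_K)$. Finally,
$$aH^{-1}\in R_K^n\quad(a\in\mathcal A),\qquad Hb\in\col{n}{R_K}\quad(b\in\mathcal B).$$
So the pair descends, with $G=H^{-1}$.
\end{proof}

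\section{Factorizations with integral coefficients}

In this section we ask whether the change of basis in Theorem \ref{total} can be made over $\Lambda$. Recall that the \emph{inner rank} of an $r\times s$ matrix is the least $n$ such that it is the product of an $r\times n$ matrix and an $n\times s$ matrix. By the classical inertia theorem, a matrix over $\pol{k}$ has the same inner rank over $\pol{k}$ as over $\ol\Lambda$.

We will use the fact that $GL_n(\ol R)$ is generated by elementary and diagonal matrices \cite[Section 3]{GE}. The units of $\ol R$ are the nonzero scalars, multiplied by elements of $F$ in the case of the group ring. They lift to units of $R$. Hence the map $GL_n(R)\to GL_n(\ol R)$ is surjective.

\begin{obs}\label{gauss}
Let $T$ be $R$ or $\Lambda$. Let $A$ be a matrix over $T$ whose columns are right linearly independent modulo $\pi$, and let $B$ be a matrix over $T[1/\pi]$. If $AB$ has entries in $T$, then so does $B$. Otherwise, take the least $e>0$ such that $\pi^eB$ has entries in $T$. The reduction of $\pi^eB$ would be a nonzero matrix annihilated by $\ol A$.
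\end{obs}

\begin{theor}\label{integral}
Let $R$ be $\pol{V}$ or $V[F]$.
\begin{enumerate}[(i)]
\item The ring $R$ is totally $1$-inert in $\Lambda$.
\item Let $A\in M_{r\times n}(\Lambda)$ and $B\in M_{n\times s}(\Lambda)$. Suppose that $C=AB$ has entries in $R$ and that $\ol C$ has inner rank $n$ over $\ol\Lambda$. Then there is $G\in GL_n(\Lambda)$ such that $AG$ and $G^{-1}B$ have entries in $R$.
\end{enumerate}
\end{theor}

\begin{proof}
(i) Since $\ol\Lambda$ is a domain, every unit of $\Lambda_K$ is a power of $\pi$ times a unit of $\Lambda$. So, for a pair of length one, the element $G$ given by Theorem \ref{total} may be taken to be a unit of $\Lambda$. It remains to use $R_K\cap\Lambda=R$.

(ii) If a column of $\ol A$ were a combination of the others, then $\ol C$ would have inner rank less than $n$. So $A$ is primitive, and by Theorem \ref{weier} the columns of $A$ and of $\ol A$ are independent. Similarly, the rows of $B$ are independent. This rules out (a) and (b) in Definition \ref{def:inert}. Hence Theorem \ref{total} gives $G\in GL_n(\Lambda_K)$ such that $A'=AG$ and $B'=G^{-1}B$ have entries in $R_K$. Multiplying $G$ by a power of $\pi$, we may assume that $A'$ has entries in $R$. By Lemma \ref{compact}(iii), we can choose $G$ with these properties so that the module $A'\,\col{n}{\Lambda}$ is maximal.

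We claim that the columns of $\ol{A'}$ are independent over $\ol R$. If not, since $\ol R$ is a semifir, some matrix in $GL_n(\ol R)$ turns one of them into zero. Lift this matrix to $Q\in GL_n(R)$. Then a column of $A'Q$ is divisible by $\pi$ in $R$. Dividing it by $\pi$ gives another admissible choice of $G$. The columns of $A'Q$ are independent over $\Lambda$, so the new module is strictly larger. This contradiction proves the claim.

By Observation \ref{gauss}, $B'$ has entries in $R$. Thus $\ol C=\ol{A'}\,\ol{B'}$, and the argument used for $A$ shows that the columns of $\ol{A'}$ are independent over $\ol\Lambda$. Now apply Observation \ref{gauss} to the equations $AG=A'$ and $A'G^{-1}=A$. It shows that both $G$ and $G^{-1}$ have entries in $\Lambda$.
\end{proof}

\begin{cor}
Let $0\ne c\in R$, and let $c=a_1\cdots a_t$ be a factorization in $\Lambda$. Then there are units $u_0=1,u_1,\dots,u_t=1$ of $\Lambda$ such that $u_{i-1}^{-1}a_iu_i\in R$ for all $i$. In particular, an irreducible element of $R$ is either irreducible or invertible in $\Lambda$.
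\end{cor}

\begin{proof}
Apply Theorem \ref{integral}(i) to $a_1$ and $a_2\cdots a_t$, and use induction on $t$.
\end{proof}

The hypothesis on the inner rank in Theorem \ref{integral} cannot be removed. Fix $x\in X$, and let $\rho$ be the homomorphism which sends all the other variables to zero. For $z,h\in V[[x]]$, consider the identity
\begin{equation}\label{example}
AB=\begin{pmatrix}z&0\\0&-z\end{pmatrix},\quad\text{where}\quad
A=\begin{pmatrix}z&h\\0&1\end{pmatrix},\quad
B=\begin{pmatrix}1&h\\0&-z\end{pmatrix}.
\end{equation}
If $z\ne0$ and $G$ is invertible, then $A\rho(G)$ and $\rho(G)^{-1}B$ have nonzero determinant. So the pair formed by the rows of $A$ and the columns of $B$ can descend only by way of (c).

\begin{prop}\label{not2}
The rings $\pol{V}$ and $V[F]$ are not $2$-inert in $\ser{V}$. This holds for every discrete valuation ring $V$, complete or not.
\end{prop}

\begin{proof}
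In \eqref{example}, take $z=\pi$ and $h=\sum_{i\ge1}x^{i!}$. The coefficients of $\ol h$ have arbitrarily long gaps, so $\ol h\notin k(x)$. Suppose that $AG$ has entries in $\pol{V}$ or $V[F]$ for some $G\in GL_2(\ser{V})$. Then the reduction of $A\rho(G)$ has entries in $k(x)$. Its second row is nonzero, and its first row is $\ol h$ times the second. Hence $\ol h\in k(x)$, a contradiction.
\end{proof}

\section{The role of the coefficient ring}

We now let $V$ be any commutative noetherian domain, with field of fractions $K$. When $V$ is a discrete valuation ring, $\pi$ denotes a uniformizer, and $\widehat V$ and $\widehat K$ denote the completions.

\begin{obs}\label{evaluation}
Let $V$ be a discrete valuation ring, and let $0\ne\alpha\in\pi\widehat V$. Then $\widehat V=V+\alpha\widehat V$. By iteration, every element of $\widehat V$ has the form $h(\alpha)$ with $h\in V[[x]]$.
\end{obs}

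\begin{prop}\label{necessary}
Suppose that $\pol{V}$ is $1$-inert in $\ser{V}$ and that $V$ is not a field. Then $V$ is a discrete valuation ring, and $K$ is algebraically closed in $\widehat K$.
\end{prop}

\begin{proof}
Let $a,b\in V[[x]]$ be nonzero, with $ab\in V[x]$. By the hypothesis and an application of $\rho$, there is a unit $u\in V[[x]]$ such that $au$ and $u^{-1}b$ lie in $V[x]$.

Let $\varphi=x-x^2+\cdots\in\Z[[x]]$ be the solution of $\varphi+\varphi^2=x$ with zero constant term. For $s,t\in V$ with $s+t\ne0$, we have
$$\big(s+(s+t)\varphi\big)\big(t+(s+t)\varphi\big)=st+(s+t)^2x.$$
The right-hand side has degree one. So one of the two factors is a constant times a unit, and its constant term divides its coefficient of $x$. Hence $s\mid t$ or $t\mid s$. The same conclusion is obvious if $s+t=0$. Thus $V$ is a valuation ring, and it is discrete because it is noetherian.

Suppose that $\alpha\in\widehat K\setminus K$ is algebraic over $K$. After multiplying $\alpha$ by a power of $\pi$, its monic minimal polynomial $g$ lies in $V[x]$ and satisfies $\ol g=x^d$, where $d\ge2$. Then $\alpha\gamma=\pi^e$ for some $e\ge1$ and some unit $\gamma$ of $\widehat V$. Use Observation \ref{evaluation} to write $\gamma=h(\alpha)$, and put $b=\pi^e-xh$. Since $b(\alpha)=0$, we have $b=(x-\alpha)v$ with $v\in\widehat V[[x]]$. Here $v(0)=-\gamma$, so $v$ is a unit. Consequently
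$$a=g/b\in\widehat V[[x]]\cap K[[x]]=V[[x]].$$
The reductions of $a$ and $b$ have orders $d-1$ and $1$, so neither $a$ nor $b$ is a unit. The first paragraph now expresses the monic irreducible polynomial $g$ as a product of two nonunits of $V[x]$, which is impossible.
\end{proof}

For the converse we use the fact that a nonzero element of a free algebra has only finitely many factorizations up to scalars; compare \cite{BHL}. We include the argument in the form that we need.

\begin{prop}\label{sufficient}
Let $V$ be a discrete valuation ring such that $K$ is algebraically closed in $\widehat K$. Then $\pol{V}$ is totally $1$-inert in $\ser{V}$.
\end{prop}

\begin{proof}
Let $(\mathcal A,\mathcal B)$ be a pair of length one. We may assume that there are nonzero elements $a_0\in\mathcal A$ and $b_0\in\mathcal B$. By Theorem \ref{integral}(i), there is a unit $u$ of $\ser{\widehat V}$ such that $\mathcal Au$ and $u^{-1}\mathcal B$ are contained in $\pol{\widehat V}$. It is enough to show that $u$ can be chosen in $\ser{V}$.

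Let $d$ be the degree of $c=a_0b_0$, and let $W_i$ be the space of elements of $\pol{K}$ of degree at most $i$. A free algebra over any field is a domain. So multiplication defines a morphism of projective $K$-varieties
$$\mu\colon\mathbb P(W_d)\times\mathbb P(W_d)\longrightarrow\mathbb P(W_{2d}).$$
The line bundle $\mu^*\mathcal O(1)=\mathcal O(1,1)$ is ample, so the fibres of $\mu$ are finite. The $\widehat K$-point $([a_0u],[u^{-1}b_0])$ lies over the $K$-point $[c]$. It is therefore algebraic over $K$, and by hypothesis it is $K$-rational. Hence $\lambda a_0u\in\pol{K}$ for some $\lambda\in\widehat K^\times$. Multiplying $\lambda$ by a power of $\pi$, we may take it to be a unit of $\widehat V$. Replacing $u$ by $\lambda u$, we may assume that $a_0u\in\pol{K}$.

Let $\theta\colon\widehat K\to K$ be a $K$-linear projection, applied to series coefficient by coefficient. Then $a_0\theta(u)=\theta(a_0u)=a_0u$, so $\theta(u)=u$. Thus the coefficients of $u$ lie in $K\cap\widehat V=V$. Its constant term is a unit of $V$, so $u$ is a unit of $\ser{V}$.
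\end{proof}

The following theorem collects our answers to the Inertia Problem. Its last part shows that the completeness assumed in Theorem \ref{total} is necessary.

\begin{theor}\label{classif}
Let $V$ be a commutative noetherian domain, and let $X$ be a finite nonempty set.
\begin{enumerate}[(i)]
\item $\pol{V}$ is $1$-inert in $\ser{V}$ if and only if $V$ is a field, or $V$ is a discrete valuation ring and $K$ is algebraically closed in $\widehat K$. In that case it is totally $1$-inert.
\item $\pol{V}$ is $2$-inert in $\ser{V}$ if and only if $V$ is a field. In that case it is totally inert.
\item Let $V$ be a discrete valuation ring. Then $\pol{K}$ is $2$-inert in $\ser{V}[1/\pi]$ if and only if $V$ is complete. In that case it is totally inert.
\end{enumerate}
\end{theor}

\begin{proof}
Fields are covered by the classical inertia theorem. Part (i) then follows from Propositions \ref{necessary} and \ref{sufficient}, and part (ii) follows from (i) and Proposition \ref{not2}.

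In (iii), the complete case is Theorem \ref{total}. Suppose that there is $\gamma\in\widehat V\setminus V$. By Observation \ref{evaluation}, $\gamma=h(\pi)$ for some $h\in V[[x]]$. Consider \eqref{example} with this $h$ and with $z=x-\pi$. If the pair descends, then $A\rho(G)$ has entries in $K[x]$ for some invertible $G$ over $\ser{V}[1/\pi]$. Evaluating at $x=\pi$, we obtain a matrix over $K$ whose second row is nonzero and whose first row is $\gamma$ times the second. Hence $\gamma\in K\cap\widehat V=V$, a contradiction.
\end{proof}

In particular, $\pol{\Z}$ is not $1$-inert in $\ser{\Z}$. One variant remains, in which the two coefficient rings differ.

\begin{prop}
For every prime $p$, the ring $\pol{\Z}$ is not $1$-inert in $\ser{\Z_p}$.
\end{prop}

\begin{proof}
The polynomial $y^2+y+p$ is irreducible over $\Q$, and by Hensel's lemma it has two roots $\alpha,\beta\in\Z_p$. So the monic irreducible polynomial
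$$x^2+px+p^3=(x-p\alpha)(x-p\beta)$$
is a product of two nonunits of $\Z_p[[x]]$. If this factorization descended to $\pol{\Z}$, then applying $\rho$ would give a factorization into two nonunits of $\Z[x]$.
\end{proof}

\end{document}
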